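# Probabilistic Strongest Post

Claude

*Autonomous unpublished manuscript*

### A Forward Calculus for Programs with Both Random and Nondeterministic Choice

**Abstract.** Zhang and Kaminski gave quantitative strongest post transformers for nondeterministic programs and proved them adjoint to weakest pre. We extend their theorems to programs that **combine probabilistic choice, nondeterministic choice and unbounded loops**. By a counterexample of Jones, this cannot be done with functions of states as assertions. We use *gauges*, which are monotone sublinear functions of finitely supported measures, and prove that this enlargement is forced: a single program produces every gauge as a strongest post. Our transformers are defined by induction on the program and need **no fixed point for loops**. They compute exactly the best valid postexpectation, and they coincide with the earlier transformers on programs without coins. Reversing the rules yields a *strongest total post*, adjoint to the demonic weakest preexpectation.

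## 1 Introduction

***Forward and Backward Reasoning.*** A partial correctness proof can push the postcondition backward or the precondition forward. The two methods agree because strongest postconditions and weakest liberal preconditions form a Galois connection [Dijkstra and Scholten 1990]. Zhang and Kaminski [2022] carried this over to real-valued *quantities*. For nondeterministic programs $C$, they constructed forward transformers, which we call $\mathsf{sp}_0$ and $\mathsf{slp}_0$, such that

$$g\le \mathsf{wlp}[\![C]\!](f)\iff \mathsf{sp}_0[\![C]\!](g)\le f,\qquad\quad \mathsf{wp}[\![C]\!](f)\le g\iff f\le \mathsf{slp}_0[\![C]\!](g).$$

***Probabilistic Verification.*** Backward transformers extend to probabilistic programs [Kozen 1985; McIver and Morgan 2005], but strongest postconditions do not [Jones 1990]. To see why, take

$$C_{\mathit{coin}}=\{x:=0\}\,[\tfrac12]\,\{x:=1\}.$$

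Then $\mathsf{wp}[\![C_{\mathit{coin}}]\!](f)\le1$ says that $f(0)+f(1)\le2$. The pairs $(2,0)$ and $(0,2)$ satisfy this, and their maximum does not. So there is no best $f$.

The later weighted strongest post of Zhang, Zilberstein, Kaminski and Silva [2024] works over one semiring at a time. It has a nondeterministic and a probabilistic instance, but does not combine them. The probabilistic instance is related to $\mathsf{wp}$ by Kozen's duality and, as the example shows, cannot be adjoint to it.

We ask a different question. Read $g(\sigma)$ as the price of one unit of probability mass in the initial state $\sigma$. *How cheap is the cheapest input from which the program can deliver at least the output $\mu$?* For $C_{\mathit{coin}}$, price $1$, and $\mu$ supported on $\{0,1\}$, the answer is $2\max\{\mu(0),\mu(1)\}$. This function is not linear in $\mu$, so it does not come from a function of states. It nevertheless does the job of a strongest post:

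$$f(0)+f(1)\le 2\iff \forall\mu\colon\ \mu(0)f(0)+\mu(1)f(1)\le 2\max\{\mu(0),\mu(1)\}.$$

### Contributions and Organization

Sections 2 and 3 recall programs and weakest pre. Our results hold for programs with both kinds of choice, nested loops and infinitely many states, without termination assumptions.

- Section 4 contains the **main result**, Theorem 4.4. An inductively defined transformer $\mathsf{slp}$ computes both the price of the cheapest input and the value of the best valid postexpectation. We also define $\mathsf{sp}$ and a strongest total post $\mathsf{stp}$.
- Section 5 shows that the calculus **contains** that of Zhang and Kaminski, and that its assertion domain is **minimal**.
- Section 6 proves **four Galois connections**. Two generalize those displayed above. The other two concern demonic $\mathsf{wp}$ and angelic $\mathsf{wlp}$, which have no such adjoints on quantities even without coins.
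- Section 7 gives sound and complete loop rules.
- Section 8 derives sharp information flow bounds and shows that evaluating $\mathsf{slp}$ on Boolean programs is EXP-complete.

Proofs are in the appendix.

## 2 Probabilistic Nondeterministic Programs

Fix integer variables $x_1,\dots,x_n$, and let $\Sigma=\mathbb Z^n$ be the set of states. The language $\mathsf{pGCL}$ is

$$C::= x:=e\ \mid\ C;C\ \mid\ \{C\}\,\square\,\{C\}\ \mid\ \{C\}\,[p]\,\{C\}\ \mid\ \mathtt{while}\,(p)\,\{C\},$$

where $e\colon\Sigma\to\mathbb Z$ and $p\colon\Sigma\to[0,1]$. We write $\bar p=1-p$ and identify predicates with their $0/1$-valued indicators. Thus $\{C_1\}[\varphi]\{C_2\}$ is the conditional. We abbreviate $x:=x$ by $\mathtt{skip}$. The language $\mathsf{nGCL}$ of Zhang and Kaminski is the fragment in which every $p$ is a predicate.

Let $\mathbb M^\infty$ be the set of *measures* $\mu\colon\Sigma\to[0,\infty]$. Let $\mathbb M$ consist of the measures with finite support and finite values. We write $\delta_\sigma$ for a point mass, $|\mu|=\sum_\sigma\mu(\sigma)$, and $\langle\mu,f\rangle=\sum_\sigma\mu(\sigma)f(\sigma)$. Functions are ordered pointwise, and $0\cdot(\pm\infty)=0$.

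A *kernel* is a nonnegative $\Sigma\times\Sigma$ matrix with row sums at most $1$. Measures are row vectors, and $p$ also denotes the corresponding diagonal matrix. Since all entries are nonnegative, products are associative and $\langle\nu K,f\rangle=\langle\nu,Kf\rangle$.

**Definition 2.1 (Semantics).** Let $A_{x,e}$ be the kernel whose row $\sigma$ is the point mass at $\sigma[x\mapsto e(\sigma)]$. With $K_i$ ranging over $\mathcal K(C_i)$, define

$$\begin{aligned}
\mathcal K(x:=e)&=\{A_{x,e}\},\\
\mathcal K(C_1;C_2)&=\{K_1K_2\},\\
\mathcal K(\{C_1\}\,\square\,\{C_2\})&=\{qK_1+\bar qK_2 : q\colon\Sigma\to[0,1]\},\\
\mathcal K(\{C_1\}\,[p]\,\{C_2\})&=\{pK_1+\bar pK_2\},\\
\mathcal K(\mathtt{while}\,(p)\,\{C_1\})&=\Big\{\textstyle\sum_{k\ge0}(pK_1)^k\,\bar p\Big\}.\qquad\triangle
\end{aligned}$$

The last sum is a kernel: for $P=pK_1$ we have $\bar p\mathbf 1\le\mathbf 1-P\mathbf 1$, so its row sums are bounded by a telescoping series. Each element of $\mathcal K(C)$ arises by resolving every $\square$ with a state-dependent coin. Remark 4.5 discusses schedulers with memory.

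## 3 Weakest Pre

Let $\mathbb E=[0,\infty]^\Sigma$ be the lattice of *expectations*. The angelic transformer $\mathsf{wp}[\![C]\!]\colon\mathbb E\to\mathbb E$ is defined by Table 1. The demonic transformer $\mathsf{dwp}$ has the same rules with $\min$ in place of $\max$.

| $C$ | $\mathsf{wp}[\![C]\!](f)$ |
|---|---|
| $x:=e$ | $A_{x,e}f$, that is, $f[x/e]$ |
| $C_1;C_2$ | $\mathsf{wp}[\![C_1]\!](\mathsf{wp}[\![C_2]\!](f))$ |
| $\{C_1\}\,\square\,\{C_2\}$ | $\max\{\mathsf{wp}[\![C_1]\!](f),\ \mathsf{wp}[\![C_2]\!](f)\}$ |
| $\{C_1\}\,[p]\,\{C_2\}$ | $p\cdot\mathsf{wp}[\![C_1]\!](f)+\bar p\cdot\mathsf{wp}[\![C_2]\!](f)$ |
| $\mathtt{while}\,(p)\,\{C_1\}$ | $\mathrm{lfp}\,\Phi_f$, where $\Phi_f(X)=\bar p\cdot f+p\cdot\mathsf{wp}[\![C_1]\!](X)$ |

*Table 1. Rules for $\mathsf{wp}$.*

The liberal transformers act on $\mathbb E^\circ=[-\infty,1]^\Sigma$:

$$\mathsf{wlp}[\![C]\!](f)=1-\mathsf{wp}[\![C]\!](1-f),\qquad \mathsf{awlp}[\![C]\!](f)=1-\mathsf{dwp}[\![C]\!](1-f).$$

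The map $f\mapsto1-f$ exchanges maxima with minima, and least with greatest fixed points. On $[0,1]$-valued functions, $\mathsf{wlp}$ and $\mathsf{awlp}$ are therefore the usual demonic and angelic weakest liberal preexpectations.

The next lemma is standard. Part (2) is a form of a theorem of Strauch [1966] on stationary policies.

**Lemma 3.1.** *Let $C\in\mathsf{pGCL}$ and $f\in\mathbb E$.*

1. *Every $K\in\mathcal K(C)$ satisfies $\mathsf{dwp}[\![C]\!](f)\le Kf\le\mathsf{wp}[\![C]\!](f)$.*
2. *Some $K\in\mathcal K(C)$ satisfies $Kf=\mathsf{dwp}[\![C]\!](f)$.*

## 4 Strongest Post

### 4.1 Nondeterministic Strongest Post

For $C\in\mathsf{nGCL}$, write $\sigma\to_C\tau$ if some run of $C$ from $\sigma$ terminates in $\tau$. The soundness theorems of Zhang and Kaminski [2022, Sections 3 and 4] state that, for $[-\infty,\infty]$-valued $f$ and $g$,

$$\mathsf{wp}[\![C]\!](f)(\sigma)=\sup_{\tau:\,\sigma\to_C\tau}f(\tau),\quad\ \mathsf{sp}_0[\![C]\!](g)(\tau)=\sup_{\sigma:\,\sigma\to_C\tau}g(\sigma),\quad\ \mathsf{slp}_0[\![C]\!](g)(\tau)=\inf_{\sigma:\,\sigma\to_C\tau}g(\sigma).\tag{1}$$

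In terms of prices, each unit of output is bought separately, from its cheapest source. A coin breaks this independence, since one purchase then supplies several outputs at once. Prices become subadditive.

### 4.2 Gauges

**Definition 4.1 (Gauges).** A *gauge* is a monotone function $G\colon\mathbb M\to[0,\infty]$ such that

$$G(0)=0,\qquad G(r\mu)=r\,G(\mu)\ \text{ for } 0<r<\infty,\qquad G(\mu+\mu')\le G(\mu)+G(\mu').\qquad\triangle$$

Pointwise suprema of gauges are gauges, so the gauges form a complete lattice $\mathbb G$. For a function $f$ of states, write $\widehat f(\mu)=\langle\mu,f\rangle$. Since $\widehat f(\delta_\sigma)=f(\sigma)$, the map $f\mapsto\widehat f$ is an order embedding of $\mathbb E$ into $\mathbb G$. We need the following form of the Hahn–Banach theorem.

**Lemma 4.2.** *For every $G\in\mathbb G$ and $\mu\in\mathbb M$, there is $f\in\mathbb E$ with $\widehat f\le G$ and $\widehat f(\mu)=G(\mu)$.*

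### 4.3 Probabilistic Strongest Liberal Post

A gauge can couple the two branches of a choice, so we cannot transform the branches separately and merge the results. We instead give the assertion one argument per branch and transform one argument at a time. For transformers $T_1,T_2$ of functions $\mathbb M\to[0,\infty]$, and for $H\colon\mathbb M^2\to[0,\infty]$, let

$$(T_1\parallel T_2)(H)(\mu)=\inf_{\mu_1+\mu_2\ge\mu}\ T_2\Big(\lambda\nu_2.\ T_1\big(\lambda\nu_1.\,H(\nu_1,\nu_2)\big)(\mu_1)\Big)(\mu_2).$$

**Definition 4.3 (Strongest Liberal Post).** Table 2 defines $\mathsf{slp}[\![C]\!]$ on arbitrary functions $G\colon\mathbb M\to[0,\infty]$. All measures range over $\mathbb M$, and $T_i$ abbreviates $\mathsf{slp}[\![C_i]\!]$. △

| $C$ | $\mathsf{slp}[\![C]\!](G)(\mu)$ | where |
|---|---|---|
| $x:=e$ | $\inf\{G(\nu):\nu A_{x,e}\ge\mu\}$ | |
| $C_1;C_2$ | $T_2(T_1(G))(\mu)$ | |
| $\{C_1\}\,\square\,\{C_2\}$ | $(T_1\parallel T_2)(H)(\mu)$ | $H(\nu_1,\nu_2)=\inf\{G(\nu):\nu\ge\nu_1+\nu_2\}$ |
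| $\{C_1\}\,[p]\,\{C_2\}$ | $(T_1\parallel T_2)(H)(\mu)$ | $H(\nu_1,\nu_2)=\inf\{G(\nu):\nu p\ge\nu_1,\ \nu\bar p\ge\nu_2\}$ |
| $\mathtt{while}\,(p)\,\{C_1\}$ | $\inf_\rho T_1(H_{\rho,\mu})(\rho)$ | $H_{\rho,\mu}(\eta)=\inf\{G(\nu):(\nu+\rho)p\ge\eta,\ (\nu+\rho)\bar p\ge\mu\}$ |

*Table 2. Rules for $\mathsf{slp}$.*

We explain the last three rules for a gauge $G$.

**Nondeterministic Choice.** Mass sent to one branch is unavailable to the other. The demands add up, and $H(\nu_1,\nu_2)=G(\nu_1+\nu_2)$.

**Probabilistic Choice.** Each unit of input feeds both branches, so only the larger demand matters. For $0<p<1$ we get $H(\nu_1,\nu_2)=G(\max\{\nu_1/p,\ \nu_2/\bar p\})$.

**Looping.** The mass at the loop head is the input $\nu$ plus the mass $\rho$ returning from the body. Together they must supply the mass $\eta$ entering the body and the output $\mu$. All iterations are accounted for at once, so the rule mentions the body once and takes no fixed point. The constraints do admit mass that circulates without ever having entered the loop. Lemma B.3 shows that such mass contributes nothing to the output.

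**Theorem 4.4 (Soundness and Optimality of $\mathsf{slp}$).** *For every $C\in\mathsf{pGCL}$ and every gauge $G$, the function $\mathsf{slp}[\![C]\!](G)$ is a gauge. For all $\mu\in\mathbb M$,*

$$\begin{aligned}
\mathsf{slp}[\![C]\!](G)(\mu)&=\inf\big\{G(\nu):\ \nu\in\mathbb M,\ K\in\mathcal K(C),\ \nu K\ge\mu\big\}\\
&=\max\big\{\langle\mu,f\rangle:\ f\in\mathbb E,\ \widehat{\mathsf{wp}[\![C]\!](f)}\le G\big\}.
\end{aligned}$$

The first line is the probabilistic counterpart of (1). For $G=\widehat g$, the second line ranges over all $f$ with $\mathsf{wp}[\![C]\!](f)\le g$. There may be no greatest such $f$, but there is a best one for each $\mu$, and $\mathsf{slp}$ computes its value.

**Remark 4.5 (Memory).** Suppose we admit further schedulers, each of whose outcomes $\mu'$ on an input $\nu$ satisfies $\langle\mu',f\rangle\le\langle\nu,\mathsf{wp}[\![C]\!](f)\rangle$ for all $f$. History-dependent schedulers have this property [Batz et al. 2024]. The new infimum lies between the two lines of Theorem 4.4, so it is unchanged. △

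### 4.4 Probabilistic Strongest Post

Write $F^\circ(\mu)=|\mu|-F(\mu)$. Whenever $F^\circ$ is a gauge, define

$$\mathsf{sp}[\![C]\!](F)=\big(\mathsf{slp}[\![C]\!](F^\circ)\big)^\circ.$$

For $g\in\mathbb E^\circ$ we have $\widehat g^{\,\circ}=\widehat{1-g}$. Substituting this into Theorem 4.4 gives the following, with $\sup\emptyset=-\infty$.

**Corollary 4.6 (Soundness and Optimality of $\mathsf{sp}$).** *For $g\in\mathbb E^\circ$ and $\mu\in\mathbb M$,*

$$\begin{aligned}
\mathsf{sp}[\![C]\!](\widehat g)(\mu)&=\sup\big\{\langle\nu,g\rangle-(|\nu|-|\mu|):\ \nu\in\mathbb M,\ K\in\mathcal K(C),\ \nu K\ge\mu\big\}\\
&=\min\big\{\langle\mu,f\rangle:\ f\in\mathbb E^\circ,\ g\le\mathsf{wlp}[\![C]\!](f)\big\}.
\end{aligned}$$

### 4.5 Strongest Total Post

**Definition 4.7 (Strongest Total Post).** In Table 2 and in the definition of $\parallel$, replace $\mathbb M$ by $\mathbb M^\infty$, every $\inf$ by $\sup$, and every $\ge$ by $\le$. Suprema are taken in $[0,\infty]$. The resulting transformer of functions $\mathbb M^\infty\to[0,\infty]$ is $\mathsf{stp}[\![C]\!]$. △

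**Theorem 4.8 (Soundness of $\mathsf{stp}$).** *For every $C\in\mathsf{pGCL}$, every $G\colon\mathbb M^\infty\to[0,\infty]$ and every $\mu\in\mathbb M^\infty$,*

$$\mathsf{stp}[\![C]\!](G)(\mu)=\sup\big\{G(\nu):\ \nu\in\mathbb M^\infty,\ K\in\mathcal K(C),\ \nu K\le\mu\big\}.$$

In statements about $\mathsf{stp}$, we regard $\widehat f$ as a function on $\mathbb M^\infty$.

## 5 Properties of the Transformers

### 5.1 Relationship to Earlier Transformers

**Theorem 5.1 (Embedding).** *For every $C\in\mathsf{nGCL}$,*

$$\mathsf{slp}[\![C]\!](\widehat g)=\widehat{\mathsf{slp}_0[\![C]\!](g)}\quad(g\in\mathbb E),\qquad\qquad \mathsf{sp}[\![C]\!](\widehat g)=\widehat{\mathsf{sp}_0[\![C]\!](g)}\quad(g\in\mathbb E^\circ).$$

The transformers of Zhang and Kaminski use only the order of $[-\infty,\infty]$. This chain is isomorphic to $[0,\infty]$ via $t\mapsto e^t$, and to $[-\infty,1]$ via $t\mapsto1-e^{-t}$. Theorem 5.1 thus recovers their calculus for *all* signed, unbounded quantities.

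The probabilistic instance of the weighted strongest post is also included. If $C$ has no $\square$, then $\mathcal K(C)=\{K\}$, and that transformer is $\nu\mapsto\nu K$. Let $G_\nu$ be the indicator of $\{\nu':\nu'\ge\nu\}$. Theorem 4.8 gives $\mathsf{stp}[\![C]\!](G_\nu)=G_{\nu K}$.

### 5.2 Minimality of Gauges

Could a smaller extension of $\mathbb E$ overcome Jones's counterexample? It could not, even for one fixed program.

**Theorem 5.2 (Minimality).** *There is a program $U$ without $\square$, using only fair coins and computable expressions and terminating on every run, with the following properties.*

1. *Every gauge equals $\mathsf{slp}[\![U]\!](\widehat g)$ for some $g\in\mathbb E$.*
2. *Let $(L,\sqsubseteq)$ be any poset, with maps $\iota,s\colon\mathbb E\to L$ such that, for all $f,g\in\mathbb E$,*
$$\mathsf{wp}[\![U]\!](f)\le g\iff\iota(f)\sqsubseteq s(g).$$
*Then there is an injection $j\colon\mathbb G\to L$ such that $\iota(f)\sqsubseteq j(G)\iff\widehat f\le G$. If $s$ is monotone, then $j$ is an order embedding.*

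## 6 Correctness and Incorrectness Reasoning

### 6.1 Galois Connections between Weakest Pre and Strongest Post

**Theorem 6.1 (Galois Connections).** *For every $C\in\mathsf{pGCL}$:*

$$\begin{aligned}
&\text{(a)}&\mathsf{wp}[\![C]\!](f)\le g&\iff\widehat f\le\mathsf{slp}[\![C]\!](\widehat g)&&(f,g\in\mathbb E),\\
&\text{(b)}&g\le\mathsf{wlp}[\![C]\!](f)&\iff\mathsf{sp}[\![C]\!](\widehat g)\le\widehat f&&(f,g\in\mathbb E^\circ),\\
&\text{(c)}&g\le\mathsf{dwp}[\![C]\!](f)&\iff\mathsf{stp}[\![C]\!](\widehat g)\le\widehat f&&(f,g\in\mathbb E),\\
&\text{(d)}&\mathsf{awlp}[\![C]\!](f)\le g&\iff\mathsf{stp}[\![C]\!](\widehat{1-g})\le\widehat{1-f}&&(f,g\in\mathbb E^\circ).
\end{aligned}$$

*These equivalences come from adjunctions between complete lattices. On $\mathbb G$, the map $\mathsf{slp}[\![C]\!]$ has a left adjoint sending each $\widehat f$ to $\widehat{\mathsf{wp}[\![C]\!](f)}$. On $[0,\infty]^{\mathbb M^\infty}$, the map $\mathsf{stp}[\![C]\!]$ has a right adjoint sending each $\widehat f$ to $\widehat{\mathsf{dwp}[\![C]\!](f)}$.*

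Parts (a), (b) and (c) give forward reasoning for the quantitative forms of partial incorrectness, partial correctness and total correctness, respectively. By Theorem 5.1, restricting (a) and (b) to $\mathsf{nGCL}$ gives the two Galois connections of Zhang and Kaminski.

### 6.2 Demonic Choice and Total Correctness

Zhang and Kaminski [2022, Section 6.2] ask what happens to their connections when nondeterminism is resolved the other way. On $\mathbb E$, the transformer $\mathsf{dwp}$ need not have a left adjoint, because for a diverging program it does not preserve the top element. This is the obstruction of Dijkstra and Scholten.

Parts (c) and (d) show that adjoints exist in the larger lattice, which has elements strictly above $\widehat\infty$. Indeed, if $C$ always diverges, then $\mathsf{stp}[\![C]\!](\widehat1)(0)=\infty$, whereas $\widehat f(0)=0$ for every $f$.

**Remark 6.2 (A Duality Gap).** The second equality of Theorem 4.4 is not a formal consequence of a Galois connection, and its analogue for $\mathsf{stp}$ is false. Take $C=\mathtt{while}\,(\frac12)\,\{x:=x+1\}$. Its kernel is $K(m,k)=2^{m-k-1}$ for $k\ge m$, and $0$ otherwise. Let $g(k)=2^k$ and $\mu(k)=2^{-k-1}$ for $k\ge0$, and let both vanish for $k<0$.

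If $\nu K\le\mu$, then $\sum_{m\le k}\nu(m)2^m\le1$ for all $k$. Hence $\mathsf{stp}[\![C]\!](\widehat g)(\mu)=1$, attained at $\delta_0$. But if $g\le Kf$, then every tail of the series $\langle\mu,f\rangle$ is at least $1$, so $\langle\mu,f\rangle=\infty$. △

## 7 Loop Rules

Lower bounds on $\mathsf{slp}$ need only ordinary expectations as invariants. Upper bounds need only finitely supported measures.

**Theorem 7.1 (Sound and Complete Loop Rules).** *Let $W=\mathtt{while}\,(\varphi)\,\{C\}$, where $\varphi$ is a predicate and $C\in\mathsf{pGCL}$. Let $G\in\mathbb G$.*

1. *For $f\in\mathbb E$, we have $\widehat f\le\mathsf{slp}[\![W]\!](G)$ if and only if some $I\in\mathbb E$ satisfies*
$$\widehat I\le G,\qquad \widehat I\le\mathsf{slp}[\![C]\!]\big(\widehat{I+\infty\cdot\bar\varphi}\big),\qquad f\le I+\infty\cdot\varphi.$$
2. *For $\mu\in\mathbb M$ and real $r$, we have $\mathsf{slp}[\![W]\!](G)(\mu)<r$ if and only if some $\nu,\eta,\rho\in\mathbb M$ and $K\in\mathcal K(C)$ satisfy*
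$$G(\nu)<r,\qquad(\nu+\rho)\varphi\ge\eta,\qquad\eta K\ge\rho,\qquad(\nu+\rho)\bar\varphi\ge\mu.$$

The first rule is the while-$\mathsf{slp}$ rule of Zhang and Kaminski, now for probabilistic loop bodies. The second requires no termination argument.

## 8 Case Studies

### 8.1 Quantitative Information Flow

Suppose an observer can estimate the output distribution $\mu$ to any precision, but knows neither the input distribution nor the scheduler. The best lower bound this observer can infer for the *initial* expected value of $g$ is

$$b(\mu)=\sup_{\varepsilon>0}\ \inf\big\{\langle\pi,g\rangle:\ \pi\in\mathbb M^\infty,\ |\pi|=1,\ K\in\mathcal K(C),\ \|\pi K-\mu\|_1\le\varepsilon\big\}.$$

Variables are hidden from the observer by resetting them at the end of $C$. Extend gauges to $\mathbb M^\infty$ by $G(\mu)=\sup\{G(\mu'):\mu'\in\mathbb M,\ \mu'\le\mu\}$. A large surcharge $c$ on all input mass then discourages waste, and recovers $b$.

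**Theorem 8.1 (Sharp Bounds on Initial Expected Values).** *For every $C\in\mathsf{pGCL}$, every $g\in\mathbb E$ and every probability distribution $\mu$,*

$$b(\mu)=\lim_{c\to\infty}\Big(\mathsf{slp}[\![C]\!](\widehat{g+c})(\mu)-c\Big).$$

**Example 8.2.** In this variant of randomized response, a scheduler influences how often the secret bit $\mathit{hi}$ is misreported.

```
lo := 2;
while (lo = 2) {
    { lo := hi } [1/2] { { {lo := 1-hi} [1/2] {skip} } □ {skip} }
};
hi := 0
```

Let $g=\mathit{hi}$ where $\mathit{hi}\in\{0,1\}$, and $g=\infty$ elsewhere. Suppose the outputs $\mathit{lo}=1$ and $\mathit{lo}=0$ are observed with probabilities $\beta$ and $1-\beta$.

Fix a secret $h\in\{0,1\}$. Let $n_h$ be its initial mass and $\eta$ the mass entering the body. Let $t_h$, $l_h$ and $r$ be the masses leaving the body with the truth, with a lie, and with no answer. Table 2 gives

$$t_h\le\eta/2,\qquad l_h\le\eta/4,\qquad l_h+r\le\eta/2,\qquad\eta\le n_h+r.$$

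Eliminating $\eta$ and $r$ leaves $n_h\ge\max\{t_h+l_h,\ 3l_h\}$. We must minimize $c\,n_0+(c+1)n_1$ subject to these bounds and to $t_0+l_1\ge1-\beta$ and $t_1+l_0\ge\beta$.

The constraints imply $n_0+n_1\ge1$ and $n_1+n_0/3\ge\beta$. The objective equals $(c-\frac12)(n_0+n_1)+\frac32(n_1+n_0/3)$. For $c\ge\frac12$, it is therefore at least $c+d$, where $d=\max\{0,\frac{3\beta-1}2\}$. This value is attained at $n_1=d$ and $n_0=1-d$. By symmetry, we obtain the sharp bounds

$$\max\Big\{0,\frac{3\beta-1}2\Big\}\ \le\ \Pr(\text{initially }\mathit{hi}=1)\ \le\ \min\Big\{1,\frac{3\beta}2\Big\}.$$

For $\beta=0.9$, the secret was $1$ with probability at least $0.85$. Replacing the coins by $\square$ and applying $\mathsf{slp}_0$ and $\mathsf{sp}_0$ gives only the trivial interval $[0,1]$. △

### 8.2 Automation

On a finite state space, Table 2 unfolds into a linear program with a constant number of unknown measures per program construct. Call a program *Boolean* if its variables range over $\{0,1\}$ and its expressions and rational probabilities are given by circuits. The proof of Theorem 4.4 applies to such programs unchanged.

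**Theorem 8.3 (Complexity).** *Given a Boolean program $C$, circuits for rational-valued $g$ and $\mu$, and a rational $r$, it is EXP-complete to decide whether $\mathsf{slp}[\![C]\!](\widehat g)(\mu)\le r$. Hardness holds already for $g=1$ and programs with neither loops nor $\square$.*

In contrast, for loop-free Boolean $\mathsf{nGCL}$ programs, deciding $\mathsf{slp}_0[\![C]\!](g)(\tau)\le r$ is in NP: by (1), it suffices to guess a run.

## 9 Related Work

***Strongest Post.*** The closest works are those of Zhang and Kaminski [2022] and Zhang et al. [2024]. The latter already use functions of measures as assertions, called hyperquantities, in a backward calculus. Verscht and Kaminski [2025] study Boolean demonic strongest posts, which differ from $\mathsf{stp}$ and for which they obtain no inductive rules.

***Mixed Choice.*** Demonic outcome logic [Zilberstein et al. 2025] is a program logic for both kinds of choice, with assertions about distributions. Verscht et al. [2026] give a backward transformer that computes, by least fixed points, the vectors of expected values almost achievable from each initial state. With indicators as objectives, it describes the outputs that can be approximately delivered from one state, and in this respect it is close to our Lemmas B.3 and B.4. Its purpose is multiobjective strategy synthesis, whereas ours is a forward adjoint.

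***Flows and Convex Duality.*** Our loop constraints come from the linear programming treatment of Markov decision processes [Puterman 1994; Etessami et al. 2008]. For finite state spaces and linear $G$, the second equality of Theorem 4.4 is an instance of linear programming duality. Sharir et al. [1984] and Haase et al. [2026] use occupation measures for purely probabilistic loops, and the $\mathsf{stp}$ loop rule extends their superinvariant condition to nondeterminism. The correspondence between convex sets and sublinear functions is classical; see Rockafellar [1967] and, for probabilistic nondeterminism, Keimel and Plotkin [2009]. What we add is the inductive calculus, its exactness and adjointness on infinite state spaces, and the minimality of its domain.

## 10 Conclusion & Future Work

Quantitative strongest post, with its soundness theorems and Galois connections, extends to all of $\mathsf{pGCL}$. The extension requires passing from expectations to gauges, and no smaller domain suffices.

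We have not treated continuous distributions, nor expected values of quantities that are unbounded in both directions. We have also not identified a minimal domain for $\mathsf{stp}$. Remark 6.2 shows that this would need a different argument.

# Appendix

## A Proofs of Section 3

**Proof of Lemma 3.1.** Both parts are by induction on $C$, for all $f$ simultaneously. The transformers are monotone.

(1) Assignment is immediate. Sequencing follows from monotonicity, and probabilistic choice from linearity of $K\mapsto Kf$. For $\square$, a convex combination of two numbers lies between their minimum and maximum.

For a loop, let $K=\sum_k(pK_1)^k\bar p$. By monotone convergence, $Kf$ is the least fixed point of $\Lambda(X)=\bar pf+pK_1X$. By induction, $\Lambda$ lies between the characteristic functions for $\mathsf{dwp}$ and $\mathsf{wp}$. The same then holds for the least fixed points.

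(2) Assignment is immediate. For $C_1;C_2$, choose $K_2$ for $f$, and then $K_1$ for $K_2f$. For either kind of choice, choose $K_1$ and $K_2$ for $f$. In the case of $\square$, let $q$ be the indicator of $K_1f\le K_2f$.

For a loop $W$, let $I=\mathsf{dwp}[\![W]\!](f)$, and choose $K_1$ with $K_1I=\mathsf{dwp}[\![C_1]\!](I)$. Then $\Lambda(I)=I$, so $Kf\le I$. Part (1) gives equality. ∎

## B Proofs of Section 4

### B.1 Proof of Lemma 4.2

Let $S$ be the support of $\mu$. If $S$ is empty, take $f=0$.

Suppose $G(\delta_\tau)=\infty$ for some $\tau\in S$. Then $G(\nu)\ge\nu(\tau)G(\delta_\tau)=\infty$ whenever $\nu(\tau)>0$. So we can take $f$ to be $\infty$ at $\tau$ and $0$ elsewhere.

Otherwise, $G$ is finite on measures supported in $S$, by subadditivity. For $v\in\mathbb R^S$, let $N(v)=G(v^+)$, where $v^+$ is the positive part. Since $(v+w)^+\le v^++w^+$, the function $N$ is sublinear. By Hahn–Banach, there is a linear $\ell\le N$ with $\ell(\mu)=N(\mu)$.

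Set $f(\tau)=\ell(\delta_\tau)$ on $S$, and $f=0$ elsewhere. Then $f\ge0$, because $\ell(-\delta_\tau)\le N(-\delta_\tau)=0$. For every $\nu\in\mathbb M$,

$$\widehat f(\nu)=\ell(\nu|_S)\le G(\nu|_S)\le G(\nu),$$

with equality at $\nu=\mu$. ∎

### B.2 Flow Relations

Define a relation $\rhd_C$ on $\mathbb M$ by induction. We have $\nu\rhd_C\mu$ if there are witnesses in $\mathbb M$ satisfying the following constraints.

| $C$ | Constraints |
|---|---|
| $x:=e$ | $\nu A_{x,e}\ge\mu$ |
| $C_1;C_2$ | $\nu\rhd_{C_1}\rho,\quad\rho\rhd_{C_2}\mu$ |
| $\{C_1\}\,\square\,\{C_2\}$ | $\nu\ge\nu_1+\nu_2,\quad\nu_i\rhd_{C_i}\mu_i\ (i=1,2),\quad\mu_1+\mu_2\ge\mu$ |
| $\{C_1\}\,[p]\,\{C_2\}$ | $\nu p\ge\nu_1,\quad\nu\bar p\ge\nu_2,\quad\nu_i\rhd_{C_i}\mu_i\ (i=1,2),\quad\mu_1+\mu_2\ge\mu$ |
| $\mathtt{while}\,(p)\,\{C_1\}$ | $(\nu+\rho)p\ge\eta,\quad\eta\rhd_{C_1}\rho,\quad(\nu+\rho)\bar p\ge\mu$ |

Define $\nu\lhd_C\mu$ on $\mathbb M^\infty$ in the same way, with witnesses in $\mathbb M^\infty$ and every $\ge$ replaced by $\le$.

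**Lemma B.1.** *For arbitrary $[0,\infty]$-valued $G$,*

$$\mathsf{slp}[\![C]\!](G)(\mu)=\inf\{G(\nu):\nu\rhd_C\mu\},\qquad\mathsf{stp}[\![C]\!](G)(\mu)=\sup\{G(\nu):\nu\lhd_C\mu\}.$$

*Proof.* We use induction on $C$, for all $G$ simultaneously. Assignment holds by definition. The induction hypothesis gives

$$\begin{aligned}
T_2(T_1(G))(\mu)&=\inf\{G(\nu):\ \nu\rhd_{C_1}\rho\rhd_{C_2}\mu\},\\
(T_1\parallel T_2)(H)(\mu)&=\inf\{H(\nu_1,\nu_2):\ \nu_i\rhd_{C_i}\mu_i,\ \mu_1+\mu_2\ge\mu\},\\
\textstyle\inf_\rho T_1(H_{\rho,\mu})(\rho)&=\inf\{H_{\rho,\mu}(\eta):\ \eta\rhd_{C_1}\rho\}.
\end{aligned}$$

Inserting the definitions of $H$ and $H_{\rho,\mu}$ and merging the infima yields the constraints above. The argument for $\mathsf{stp}$ is the same with suprema. ∎

**Lemma B.2.** *The relation $\rhd_C$ contains every pair $(\nu,0)$. It is closed under sums of pairs and under multiplication by nonnegative reals. If $\nu\rhd_C\mu$ and $\mu\ge\mu'$, then $\nu\rhd_C\mu'$.*

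*Proof.* We use induction on $C$. For $(\nu,0)$, take all witnesses to be $0$. The displayed inequalities are linear and homogeneous, so witnesses can be added and scaled. Finally, $\mu$ occurs only on the smaller side of an inequality, or as the output of $\rhd_{C_2}$. ∎

**Lemma B.3 (Flows Are Realizable).** *If $\nu\rhd_C\mu$, then $\nu K\ge\mu$ for some $K\in\mathcal K(C)$.*

*Proof.* We use induction on $C$. Let $K_i$ be the kernels that the induction hypothesis provides for the witnesses.

*Assignment and sequencing.* The first is immediate. For the second, $\nu K_1K_2\ge\rho K_2\ge\mu$.

*Probabilistic choice.* We have $\nu(pK_1+\bar pK_2)\ge\nu_1K_1+\nu_2K_2\ge\mu_1+\mu_2\ge\mu$.

*Nondeterministic choice.* Let $q=\nu_1/(\nu_1+\nu_2)$, with $0/0=0$. Then $\nu q\ge\nu_1$ and $\nu\bar q\ge\nu_2$, and the previous calculation applies.

*Loop.* We have $\eta K_1\ge\rho$. Put $P=pK_1$, $K=\sum_kP^k\bar p$ and $m=\nu+\rho$. Since $\rho\le\eta K_1\le mP$, we get $m\le\nu+mP$. Iterating this inequality $N$ times gives

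$$\mu\ \le\ m\bar p\ \le\ \nu\sum_{k<N}P^k\bar p+mP^N\bar p\ \le\ \nu K+mP^N\bar p.$$

Now $\sum_N|mP^N\bar p|=|mK|\le|m|<\infty$. Hence $|mP^N\bar p|\to0$, and $\mu\le\nu K$. ∎

**Lemma B.4 (Finite Flows Suffice).** *Let $V_C(\nu,f)=\sup\{\langle\mu,f\rangle:\nu\rhd_C\mu\}$. For all $\nu\in\mathbb M$ and $f\in\mathbb E$,*

$$\langle\nu,\mathsf{wp}[\![C]\!](f)\rangle\le V_C(\nu,f).$$

*Proof.* We use induction on $C$, for all $\nu$ and $f$ simultaneously. All suprema below range over nonempty sets, by Lemma B.2.

*Assignment.* Take $\mu=\nu A_{x,e}$, which lies in $\mathbb M$.

*Sequencing.* Applying the induction hypothesis twice,

$$\langle\nu,\mathsf{wp}[\![C_1]\!](\mathsf{wp}[\![C_2]\!](f))\rangle\le\sup_{\nu\rhd_{C_1}\rho}\langle\rho,\mathsf{wp}[\![C_2]\!](f)\rangle\le\sup_{\nu\rhd_{C_1}\rho\rhd_{C_2}\mu}\langle\mu,f\rangle.$$

*Choice.* For probabilistic choice, let $q=p$. For $\square$, let $q$ be the indicator of $\mathsf{wp}[\![C_1]\!](f)\ge\mathsf{wp}[\![C_2]\!](f)$. In both cases,

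$$\langle\nu,\mathsf{wp}[\![C]\!](f)\rangle=\langle\nu q,\mathsf{wp}[\![C_1]\!](f)\rangle+\langle\nu\bar q,\mathsf{wp}[\![C_2]\!](f)\rangle\le V_{C_1}(\nu q,f)+V_{C_2}(\nu\bar q,f).$$

The witnesses $\nu_1=\nu q$ and $\nu_2=\nu\bar q$ show that this is at most $V_C(\nu,f)$.

*Loop.* Let $W=\mathtt{while}\,(p)\,\{C_1\}$, and define $I(\sigma)=V_W(\delta_\sigma,f)$. Let $\rho\in\mathbb M$. If $\delta_\sigma\rhd_W\mu_\sigma$ for each of the finitely many $\sigma$ in the support of $\rho$, then $\rho\rhd_W\sum_\sigma\rho(\sigma)\mu_\sigma$ by Lemma B.2. Taking suprema over the $\mu_\sigma$ gives

$$\langle\rho,I\rangle\le V_W(\rho,f).\tag{2}$$

Next, flows can be unrolled:

$$\nu p\rhd_{C_1}\rho\ \text{ and }\ \rho\rhd_W\mu\qquad\text{imply}\qquad\nu\rhd_W\nu\bar p+\mu.\tag{3}$$

To see this, let $\eta',\rho'$ witness $\rho\rhd_W\mu$. Then $\nu p+\eta'\rhd_{C_1}\rho+\rho'$ by Lemma B.2. Moreover,

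$$(\nu+\rho+\rho')p\ge\nu p+\eta'\qquad\text{and}\qquad(\nu+\rho+\rho')\bar p\ge\nu\bar p+\mu.$$

So $\nu p+\eta'$ and $\rho+\rho'$ witness the conclusion of (3).

Using the induction hypothesis, then (2), then (3), we obtain

$$\begin{aligned}
\langle\nu,\Phi_f(I)\rangle&\le\langle\nu\bar p,f\rangle+\sup_{\nu p\rhd_{C_1}\rho}\langle\rho,I\rangle\\
&\le\sup_{\nu p\rhd_{C_1}\rho\rhd_W\mu}\langle\nu\bar p+\mu,f\rangle\ \le\ V_W(\nu,f).
\end{aligned}$$

Taking $\nu=\delta_\sigma$ gives $\Phi_f(I)\le I$. By Park induction, $\mathsf{wp}[\![W]\!](f)\le I$. The claim now follows from (2). ∎

### B.3 Proof of Soundness and Optimality of slp, Theorem 4.4

Let $S=\mathsf{slp}[\![C]\!](G)$. By Lemma B.1, $S(\mu)=\inf\{G(\nu):\nu\rhd_C\mu\}$. Since $G$ is a gauge, the four properties in Lemma B.2 show in turn that $S$ vanishes at $0$ and is subadditive, homogeneous and monotone. Hence $S$ is a gauge.

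Let $S'(\mu)$ be the infimum in the statement of the theorem. Lemma B.3 gives $S'\le S$. We claim that, for all $f\in\mathbb E$,

$$\widehat{\mathsf{wp}[\![C]\!](f)}\le G\iff\widehat f\le S'\iff\widehat f\le S.\tag{4}$$

Assume the first condition, and let $\nu K\ge\mu$. By Lemma 3.1,

$$\langle\mu,f\rangle\le\langle\nu,Kf\rangle\le\langle\nu,\mathsf{wp}[\![C]\!](f)\rangle\le G(\nu).$$

This gives the second condition, which implies the third.

Assume the third condition. Whenever $\nu\rhd_C\mu$, we have $\langle\mu,f\rangle\le S(\mu)\le G(\nu)$. Hence $V_C(\nu,f)\le G(\nu)$, and Lemma B.4 gives the first condition. This proves (4).

Now fix $\mu$. Lemma 4.2 provides $f$ with $\widehat f\le S$ and $\langle\mu,f\rangle=S(\mu)$. By (4),

$$S(\mu)=\langle\mu,f\rangle\le S'(\mu)\le S(\mu),$$

which is the first equality. Also by (4), this $f$ is admissible in the maximum, and every admissible expectation has value at most $S(\mu)$. This is the second equality. ∎

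### B.4 Proof of Soundness of stp, Theorem 4.8

By Lemma B.1, it suffices to show that $\nu\lhd_C\mu$ if and only if $\nu K\le\mu$ for some $K\in\mathcal K(C)$. We use induction on $C$. Assignment is immediate.

*Only if.* Let $K_i$ be the kernels given by the induction hypothesis. Sequencing and probabilistic choice are as in Lemma B.3, with the inequalities reversed.

For $\square$, we have $\nu\le\nu_1+\nu_2$. Let $q=1$ where $\nu_1=\infty$, let $q=0$ where $\nu_1<\infty=\nu_2$, and let $q=\nu_1/(\nu_1+\nu_2)$ elsewhere, with $0/0=0$. In each case $\nu q\le\nu_1$ and $\nu\bar q\le\nu_2$. Hence $\nu(qK_1+\bar qK_2)\le\mu$.

For a loop, put $P=pK_1$ and $m=\nu+\rho$. Then $mP\le\eta K_1\le\rho$, so $\nu+mP\le m$. By induction on $N$, we get $\nu\sum_{k<N}P^k\le m$. Therefore $\nu\sum_kP^k\bar p\le m\bar p\le\mu$.

*If.* Let $K$ be built from $K_1,K_2$ as in Definition 2.1. For sequencing, take $\rho=\nu K_1$. For a choice with $K=qK_1+\bar qK_2$, take $\nu_1=\nu q$, $\nu_2=\nu\bar q$ and $\mu_i=\nu_iK_i$.

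For a loop, let $m=\nu\sum_k(pK_1)^k$, and take $\eta=mp$ and $\rho=\eta K_1$. Then $\nu+\rho=m$ and $m\bar p=\nu K\le\mu$. In each case, the induction hypothesis supplies the relations for the subprograms. ∎

## C Proofs of Section 5

### C.1 Proof of the Embedding, Theorem 5.1

For $C\in\mathsf{nGCL}$, the order isomorphism $\ln\colon[0,\infty]\to[-\infty,\infty]$ turns Table 1 into the $\mathsf{wp}$ rules of Zhang and Kaminski. So the first formula in (1) holds on $\mathbb E$, with $\sup\emptyset=0$.

Thus $\mathsf{wp}[\![C]\!](f)\le g$ holds exactly when $f(\tau)\le g(\sigma)$ for all $\sigma\to_C\tau$. This is equivalent to $f\le\mathsf{slp}_0[\![C]\!](g)$. For every $\mu$, the maximum in Theorem 4.4 is therefore attained at $f=\mathsf{slp}_0[\![C]\!](g)$, which proves the first identity.

The second follows from the first, since $1-\mathsf{slp}_0[\![C]\!](1-g)=\mathsf{sp}_0[\![C]\!](g)$ by (1). ∎

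### C.2 Proof of Minimality, Theorem 5.2

We use the sampling trees of Knuth and Yao [1976]. Fix a computable bijection between $\mathbb Z$ and the finite full binary trees whose leaves are labelled by states. Let $\mathit{inner}$ test whether a tree has more than one node. Let $\mathit{left}$ and $\mathit{right}$ return its subtrees, and let $\mathit{lab}_i$ return the $i$-th coordinate of the label of a one-node tree. Where these functions are not meaningful, they return $0$. Define

$$\begin{aligned}
U=\ &\mathtt{while}\,(\mathit{inner}(x_1))\,\big\{\{x_1:=\mathit{left}(x_1)\}\,[\tfrac12]\,\{x_1:=\mathit{right}(x_1)\}\big\};\\
&x_n:=\mathit{lab}_n(x_1);\ \dots;\ x_1:=\mathit{lab}_1(x_1).
\end{aligned}$$

Every run terminates. Let $\pi_\sigma(\tau)$ be the sum of $2^{-\mathrm{depth}}$ over the leaves labelled $\tau$ in the tree $\sigma(x_1)$. Induction on the height of that tree gives

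$$\mathsf{wp}[\![U]\!](f)(\sigma)=\langle\pi_\sigma,f\rangle.$$

Every finitely supported probability distribution with dyadic rational values is some $\pi_\sigma$, as a complete tree of sufficient depth shows.

For a gauge $G$, define $g_G(\sigma)=G(\pi_\sigma)$. We claim that

$$\mathsf{wp}[\![U]\!](f)\le g_G\iff\widehat f\le G.\tag{5}$$

The implication from right to left is clear. For the converse, let $0\ne\mu\in\mathbb M$ and $\varepsilon>0$. Approximating $\mu/|\mu|$ by a dyadic distribution with the same support, we find $\sigma$ and $r>0$ with $\mu\le r\pi_\sigma\le(1+\varepsilon)\mu$. Then

$$\langle\mu,f\rangle\le r\langle\pi_\sigma,f\rangle\le r\,G(\pi_\sigma)\le(1+\varepsilon)\,G(\mu).$$

Letting $\varepsilon\to0$ proves (5).

For part (1), Theorem 4.4, equivalence (5) and Lemma 4.2 give

$$\mathsf{slp}[\![U]\!](\widehat{g_G})(\mu)=\max\{\langle\mu,f\rangle:\widehat f\le G\}=G(\mu).$$

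For part (2), let $j(G)=s(g_G)$. By (5), $\iota(f)\sqsubseteq j(G)$ if and only if $\widehat f\le G$. If $j(G)\sqsubseteq j(G')$, then every $\widehat f$ below $G$ is below $G'$, so $G\le G'$ by Lemma 4.2. In particular, $j$ is injective. If $s$ is monotone, then so is $j$, because $G\mapsto g_G$ is monotone. ∎

## D Proofs of Section 6

**Proof of Theorem 6.1.** For $F\in\mathbb G$ and $\nu\in\mathbb M$, define

$$\mathsf{WP}(F)(\nu)=\sup\{F(\mu):\ \mu\in\mathbb M,\ K\in\mathcal K(C),\ \nu K\ge\mu\}.$$

This function is monotone and homogeneous, and it vanishes at $0$. It is also subadditive: if $\mu\le(\nu+\nu')K$, then $\mu$ is the sum of $\min\{\mu,\nu K\}$ and a remainder below $\nu'K$, and both lie in $\mathbb M$. So $\mathsf{WP}(F)\in\mathbb G$.

By Theorem 4.4, both $\mathsf{WP}(F)\le G$ and $F\le\mathsf{slp}[\![C]\!](G)$ say that $F(\mu)\le G(\nu)$ whenever $\nu K\ge\mu$ for some $K\in\mathcal K(C)$. Thus $\mathsf{WP}$ is the left adjoint. Moreover, $\mathsf{WP}(\widehat f)=\widehat{\mathsf{wp}[\![C]\!](f)}$. Here "$\le$" follows from Lemma 3.1(1), and "$\ge$" from Lemmas B.4 and B.3. This proves (a). Part (b) is (a) applied to $1-f$ and $1-g$.

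For $F\colon\mathbb M^\infty\to[0,\infty]$ and $\nu\in\mathbb M^\infty$, define

$$\mathsf{DWP}(F)(\nu)=\inf\{F(\mu):\ \mu\in\mathbb M^\infty,\ K\in\mathcal K(C),\ \nu K\le\mu\}.$$

By Theorem 4.8, both $G\le\mathsf{DWP}(F)$ and $\mathsf{stp}[\![C]\!](G)\le F$ say that $G(\nu)\le F(\mu)$ whenever $\nu K\le\mu$ for some $K\in\mathcal K(C)$. Thus $\mathsf{DWP}$ is the right adjoint. Moreover, $\mathsf{DWP}(\widehat f)=\widehat{\mathsf{dwp}[\![C]\!](f)}$. Here "$\ge$" follows from Lemma 3.1(1), and "$\le$" from Lemma 3.1(2) with $\mu=\nu K$. This proves (c). Part (d) is (c) applied to $1-f$ and $1-g$. ∎

## E Proofs of Section 7

**Proof of Theorem 7.1.** (1) By Theorem 6.1(a), the second premise says that $\mathsf{wp}[\![C]\!](I)\le I$ wherever $\varphi$ holds. The third says that $f\le I$ wherever $\varphi$ fails. Together they are equivalent to $\Phi_f(I)\le I$.

The least such $I$ is $\mathsf{wp}[\![W]\!](f)$. So the three premises can be met if and only if $\widehat{\mathsf{wp}[\![W]\!](f)}\le G$. By (4), this is equivalent to $\widehat f\le\mathsf{slp}[\![W]\!](G)$.

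(2) If $\mathsf{slp}[\![W]\!](G)(\mu)<r$, then Lemma B.1 provides $\nu,\eta,\rho$, and Lemma B.3 applied to the body provides $K$. Conversely, the loop case of Lemma B.3 uses only the three stated inequalities between measures. It yields $K'\in\mathcal K(W)$ with $\nu K'\ge\mu$. By Theorem 4.4, $\mathsf{slp}[\![W]\!](G)(\mu)\le G(\nu)<r$. ∎

## F Proofs of Section 8

### F.1 Proof of the Sharp Bounds, Theorem 8.1

For $c\ge0$, let $S_c=\mathsf{slp}[\![C]\!](\widehat{g+c})$ and $a_c=S_c(\mu)-c$. Write $b=b(\mu)$. Since $\nu K\ge\mu'$ implies $|\nu|\ge|\mu'|$, Theorem 4.4 gives $a_c\ge0$.

*First, $a_c\le b$.* We may assume $b<\infty$. Fix a nonzero $\mu'\in\mathbb M$ with $\mu'\le\mu$. Let $\theta$ be its least positive value, and let $0<\varepsilon<\theta/2$.

Choose a distribution $\pi$ and $K\in\mathcal K(C)$ with $\|\pi K-\mu\|_1\le\varepsilon$ and $\langle\pi,g\rangle\le b+\varepsilon$. Choose $\pi'\in\mathbb M$ with $\pi'\le\pi$ and $|\pi-\pi'|\le\varepsilon$. Then $\pi'K\ge(1-2\varepsilon/\theta)\mu'$. By Theorem 4.4,

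$$S_c(\mu')\le\frac{b+\varepsilon+c}{1-2\varepsilon/\theta}.$$

Let $\varepsilon\to0$, and take the supremum over $\mu'$.

*Second, $b\le a:=\liminf_{c\to\infty}a_c$.* We may assume $a<\infty$. Let $c\to\infty$ along a sequence with $c\ge2$, $a_c<\infty$ and $a_c\to a$. Choose $\mu'\in\mathbb M$ with $\mu'\le\mu$ and $|\mu'|\ge1-c^{-2}$. By Theorem 4.4, there are $\nu$ and $K$ with $\nu K\ge\mu'$ and

$$\langle\nu,g\rangle+c\,|\nu|\le a_c+c+c^{-2}.$$

Since $|\nu|\ge1-c^{-2}$, it follows that $|\nu|\to1$ and $\langle\nu,g\rangle\le a_c+c^{-1}+c^{-2}$. For $\pi=\nu/|\nu|$, we get $\limsup\langle\pi,g\rangle\le a$ and

$$\|\pi K-\mu\|_1\le\big|1-|\nu|\big|+(|\nu|-|\mu'|)+(1-|\mu'|)\longrightarrow0.$$

Hence $b\le a$. The two inequalities show that the limit exists and equals $b$. ∎

### F.2 Proof of the Complexity Bound, Theorem 8.3

*Membership.* By Lemma B.1, $\mathsf{slp}[\![C]\!](\widehat g)(\mu)$ is the infimum of $\langle\nu,g\rangle$ subject to the constraints defining $\nu\rhd_C\mu$. This is a rational linear program of at most exponential size. It can be constructed and solved in exponential time.

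*Hardness.* We use the following result of Feigenbaum et al. [1995]; see also Fortnow et al. [2008]. Given a circuit computing a payoff matrix $B(i,j)$, with $i,j\in\{0,1\}^k$, and a rational $v$, it is EXP-hard to decide whether

$$\mathrm{val}(B)=\max_\pi\min_j\sum_i\pi(i)B(i,j)\ \ge\ v,$$

where $\pi$ ranges over probability distributions. After an affine rescaling, we may assume that all entries lie in $[\frac14,\frac34]$ and that $v>0$.

Let $C$ have bit vectors $i,j$ and a bit $z$ as variables. It samples $j$ with $k$ fair coins, runs $\{z:=1\}\,[B(i,j)]\,\{z:=0\}$, and resets $i$ to $0$. Let $K$ be its only kernel. Let $\mu$ be uniform on the states with $i=0$ and $z=1$.

If $y$ is the $i$-marginal of $\nu$, then $\nu K\ge\mu$ holds exactly when $\sum_iy(i)B(i,j)\ge1$ for all $j$. Writing $y=|y|\,\pi$ shows that the least possible $|y|$ is $1/\mathrm{val}(B)$. By Theorem 4.4,

$$\mathsf{slp}[\![C]\!](\widehat1)(\mu)=1/\mathrm{val}(B).$$

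This is at most $1/v$ if and only if $\mathrm{val}(B)\ge v$. ∎
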